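\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand\ex{\ensuremath{\mathrm{ex}}}

\title{On the exact Tur\'an number of linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every forest of paths other than $k\cdot P_3$ and every number of vertices, we find the Tur\'an number and all extremal graphs.
This removes the assumption that $n$ is large from a theorem of Lidick\'y, Liu and Palmer [Electronic Journal of Combinatorics 20(2):P62, 2013] and proves a conjecture of Yuan and Zhang.
A conjecture of Bushaw and Kettle on paths of equal order follows.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$ for the order of $G$, $e(G)$ for its number of edges and $\delta(G)$ for its minimum degree. A vertex set $X$ induces the subgraph $G[X]$, which has $e(X)$ edges, and deleting $X$ leaves $G-X$. We often identify a subgraph with its vertex set. An edge \emph{meets} $X$ if it has at least one end in $X$. The disjoint union of two graphs is $G\cup H$, their join is $G+H$, and $k\cdot H$ consists of $k$ disjoint copies of $H$. The path of order $v$ is $P_v$; it is \emph{odd} or \emph{even} according to the parity of $v$. A \emph{linear forest} is a disjoint union of paths of order at least two.

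A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph of order $n$, and the $F$-free graphs attaining it are \emph{extremal}. For a path, Erd\H{o}s and Gallai~\cite{EG} proved the inequality below, and Faudree and Schelp~\cite{FS} found the exact value and the extremal graphs.

\begin{theorem}[\cite{EG,FS}]\label{thm:path}
Let $v\ge2$ and $n=t(v-1)+s$ with $0\le s<v-1$. Then
\[\ex(n,P_v)=t\binom{v-1}2+\binom s2\le\frac{v-2}2n.\]
Every extremal graph is a disjoint union of copies of $K_{v-1}$ and one more graph, which is $K_s$ or, for even $v$, the join of $K_{v/2-1}$ and an edgeless graph.
\end{theorem}

Now let $F=P_{v_1}\cup\dots\cup P_{v_k}$ with $v_1\ge\dots\ge v_k\ge2$. Throughout the paper
\[N_j=v_1+\dots+v_j,\qquad N=N_k,\qquad h=\sum_{i=1}^k\left\lfloor\frac{v_i}2\right\rfloor,\qquad f_h(n)=(h-1)n-\binom h2.\]
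We put $c=0$ if $F$ has an even component and $c=1$ if it has none. Let $G_F(n)$ be the join of $K_{h-1}$ and a graph with $n-h+1$ vertices and $c$ edges. It has $f_h(n)+c$ edges.

Extending the work of Bushaw and Kettle~\cite{BK} on $k\cdot P_\ell$, Lidick\'y, Liu and Palmer~\cite{LLP} proved that $G_F(n)$ is the only extremal graph when $k\ge2$, $F\ne k\cdot P_3$ and $n$ is sufficiently large. Zhu and Chen~\cite{ZC} showed that a lower bound on $n$ quadratic in $N$ suffices if no $v_i$ equals $3$.

For small $n$ a union of cliques can do better. Yuan and Zhang~\cite{YZ} conjectured a formula for all $n$ (assuming $v_k\ge3$), and proved it when at most one component is odd. Further cases are $P_{2\ell+1}\cup P_3$~\cite{YZ}, $2\cdot P_5$~\cite{BiKi,YZ} and $2\cdot P_7$~\cite{LQS}. Recently Dong, Ning, Yuan and Zhang~\cite{DNYZ} completed the case $k=2$. With three or more odd paths the formula was known for special families: $3\cdot P_7$ and $2\cdot P_3\cup P_{2\ell+1}$ by Deng, Hou and Zeng, and unions of copies of $P_3$ and $P_2$ by Lai, Ma and Yan (see~\cite{DNYZ}). We prove the whole conjecture, allow components of order two, and determine the extremal graphs.

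\begin{theorem}\label{thm:main}
Let $F=P_{v_1}\cup\dots\cup P_{v_k}$, where $k\ge2$, $v_1\ge\dots\ge v_k\ge2$ and $F\ne k\cdot P_3$. For every $n\ge N$,
\[\ex(n,F)=\max\left\{f_h(n)+c,\ \max_{1\le j\le k}\left[\binom{N_j-1}2+\ex(n-N_j+1,P_{v_j})\right]\right\}.\]
Every extremal graph is $G_F(n)$ or, for some $j$, the disjoint union of $K_{N_j-1}$ and an extremal graph for $P_{v_j}$.
\end{theorem}

The formula is explicit by Theorem~\ref{thm:path}. For $n<N$ the complete graph is $F$-free, and the excluded forest $k\cdot P_3$ was settled by Campos and Lopes~\cite{CL} and by Yuan and Zhang~\cite{YZ3}. So $\ex(n,F)$ is now determined for all $n$ and all linear forests.

Bushaw and Kettle~\cite{BK} conjectured that their theorem needs only a lower bound on $n$ that is linear in $k\ell$. This was confirmed for even $\ell$ in~\cite{YZ}. We obtain it for all $\ell$.

\begin{corollary}\label{cor}
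For $F$ as in Theorem~\ref{thm:main}, the graph $G_F(n)$ is the unique extremal graph whenever
\[n\ge N+\frac{(N-h)(N-h-1)}{2h-v_1}.\]
If $F=k\cdot P_\ell$ with $k\ge2$ and $\ell\ge4$, then $n\ge2k\ell$ suffices.
\end{corollary}

Section~\ref{sec:conn} treats connected graphs and contains most of the work. Theorem~\ref{thm:main} and Corollary~\ref{cor} are deduced in Section~\ref{sec:all}.

\section{Linear forests in connected graphs}\label{sec:conn}

In this section $F$ is a linear forest with $N\ge4$ and $F\ne k\cdot P_3$; a single path is allowed. It has $q=N-2h$ odd components, and the condition $F\neq k\cdot P_3$ says that $q\le h-1$. We will often use the identity
\begin{equation}\label{eq:id}
\binom x2=f_h(x)+\binom{x-h+1}2.
\end{equation}
The graph $G_F(n)$ is $F$-free, as its copy of $K_{h-1}$ would have to supply $\lfloor v_i/2\rfloor$ vertices to the $i$th path for every $i$. We show that no other connected graph can be extremal.

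\begin{theorem}\label{thm:conn}
Let $G$ be a connected $F$-free graph of order $n\ge N$. If $e(G)\ge\binom{N-1}2$ and $e(G)\ge f_h(n)+c$, then $G\simeq G_F(n)$.
\end{theorem}

We need four known results. The first two are used only when $q\le1$.

\begin{theorem}[\cite{Kop,BGLS}]\label{thm:kop}
Let $n\ge N\ge4$. A connected $P_N$-free graph of order $n$ with the largest possible number of edges is $K_1+(K_{N-3}\cup\overline{K}_{n-N+2})$ or $G_{P_N}(n)$.
\end{theorem}

\begin{theorem}[\cite{NY}]\label{thm:ny}
Let $d\ge2$ and let $G$ be a connected $P_{2d+3}$-free graph of order $n\ge2d+3$ with $\delta(G)\ge d$. Then $G\subseteq G_{P_{2d+3}}(n)$, or $G=K_1+t\cdot K_d$, or $G$ is a spanning subgraph of $K_1+(t\cdot K_d\cup K_{d+1})$, or $G$ consists of disjoint graphs $K_1+s\cdot K_d$ and $K_1+t\cdot K_d$ and an edge between their centers.
\end{theorem}

In the last three cases $e(G)\le(d+1)n/2$.

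\begin{theorem}[\cite{Bondy}]\label{thm:bondy}
If $C$ is a longest cycle in a graph of order $n$, then at most $|C|(n-|C|)/2$ edges have an end outside $C$.
\end{theorem}

In particular, a graph of order $n\ge1$ with no cycle longer than $\gamma\ge2$ has at most $\gamma(n-1)/2$ edges.

\begin{theorem}[\cite{Saito}]\label{thm:saito}
A $2$-connected graph $G$ has a path of order at least $\min\{|G|,3\delta(G)-1\}$ or a cycle $C$ such that $G-C$ has no edges.
\end{theorem}

The next two lemmas are routine ways of finding $F$. Variants of the first appear in~\cite{LLP,ZC}, and the induction in the second is used in~\cite{ZC}; compare also Johansson~\cite{Joh}.

\begin{lemma}\label{lem:hubs}
Let $U$ be a set of $h-1$ vertices of a graph $G$ and let $J\subseteq G-U$. Suppose that at least $N-|U|-|J|$ vertices outside $J$ are adjacent to all of $U$. Then $F\subseteq G$ in each of the following cases.
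\begin{enumerate}
\item[(i)] $J\simeq P_{2+c}$ and an end of $J$ has a neighbor in $U$.
\item[(ii)] $c=1$, $J\simeq2\cdot P_2$, a vertex of one edge has a neighbor in $U$, and a vertex of the other is adjacent to all of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an even $v_i$ if $c=0$, and an odd $v_i\ge5$ if $c=1$. Alternating between $U$ and its common neighbors, extend $J$ to a $P_{v_i}$ with $\lfloor v_i/2\rfloor-1$ vertices in $U$. Every other $P_{v_j}$ can then be built from $\lfloor v_j/2\rfloor$ vertices of $U$ and $\lceil v_j/2\rceil$ common neighbors.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $P$ be a path in a graph $G$ of order at least $N$. If every vertex outside $P$ has at least $h$ neighbors on $P$, then $F\subseteq G$.
\end{lemma}

\begin{proof}
We prove this for all linear forests by induction on $k$, the case $k=0$ being trivial. Take $P$ longest with the stated property; we may assume that it is not spanning. No outside vertex is adjacent to an end of $P$ or to two consecutive vertices of $P$. Hence $|P|\ge2h+1\ge v_1$, and every outside vertex has at most $\lfloor v_1/2\rfloor$ neighbors among the first $v_1$ vertices of $P$. Delete these $v_1$ vertices and apply induction.
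\end{proof}

The path in Lemma~\ref{lem:greedy} will be supplied by the following lemma. Its proof adapts the three-vertex degree count behind the dominating cycle theorems of Nash-Williams~\cite{NW} and Bondy~\cite{Bondy80} to paths through prescribed edges, a setting that goes back to P\'osa~\cite{Posa}.

\begin{lemma}\label{lem:spine}
Let $H$ be a graph of order $m$ with $\delta(H)\ge h$. Let $L$ be a set of $l\ge0$ pairs of vertices of $H$ that form vertex-disjoint paths, and let $x_0$ be a vertex in at most one of these pairs. Suppose that $m+2l\le3h-2$ and that $H-x_0$ is $(l+1)$-connected. Then, after the pairs of $L$ are added to $H$ as edges, there is a path $P$ with end $x_0$ such that $L\subseteq E(P)$ and $H-P$ has no edges.
\end{lemma}

Its proof is postponed to the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:conn} using Lemma~\ref{lem:spine}]
We use induction on $q$. As in~\cite{Kop,LLP}, we delete vertices of small degree until a dense graph $H$ remains. Lemma~\ref{lem:spine} shows that $H$ is small, and this yields an odd path with fewer than half of its vertices in $H$. The main step is to choose this path lexicographically with respect to the order of deletion. It then meets so few edges that we can remove it and apply induction.

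Put $M=h+q$, $r=n-N+1$ and
\begin{equation}\label{eq:lambda}
\lambda=\frac1{h-1}\binom M2=\frac h2+q+\frac{q(q+1)}{2(h-1)}=2q+1+\frac{(h-q-1)(h-q-2)}{2(h-1)}.
\end{equation}
So $\lambda\ge2q+1$. By \eqref{eq:id} there is a real number $\rho$ with
\begin{equation}\label{eq:rho}
e(G)=f_h(n)+(h-1)(\rho-r)=\binom{N-1}2+(h-1)(\rho-\lambda).
\end{equation}
The hypotheses say that $\rho\ge\lambda$ and $(h-1)(\rho-r)\ge c$.

\medskip\noindent\textbf{Case (1):} $q\le1$.

The graph $G$ is $P_N$-free. If $h=2$, the two graphs of Theorem~\ref{thm:kop} coincide. If $h\ge3$, then $\lambda\le h$ and $\lambda<N-3$, so the first of them has $\binom{N-1}2+r-N+3<e(G)$ edges. In either case $G\simeq G_{P_N}(n)$ or $e(G)<f_h(n)+q$. We are done if $c=q$.

So let $q=1$ and $c=0$. Then $G_{P_N}(n)$ contains $F$ by Lemma~\ref{lem:hubs}, whence $e(G)=f_h(n)$ and $r=\rho\ge3$. If $h=2$, then $G$ is a tree without $P_3\cup P_2$, so it is the star $G_F(n)$.

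Let $h\ge3$, and suppose that some vertex has degree at most $h-2$. Contracting an edge at this vertex gives a connected $F$-free graph of order $n-1\ge N$ with at least $e(G)-h+2=f_h(n-1)+1$ edges. As $\lambda\le h$, this number exceeds $\binom{N-1}2+r-N+2$. By Theorem~\ref{thm:kop} the contracted graph is $G_{P_N}(n-1)$, which contains $F$. Hence $\delta(G)\ge h-1$. Since $f_h(n)>hn/2$, Theorem~\ref{thm:ny} shows that $G$ is $G_{P_N}(n)$ with one edge removed. By Lemma~\ref{lem:hubs} the removed edge does not meet the $K_{h-1}$. So $G\simeq G_F(n)$.

\medskip\noindent\textbf{Case (2):} $q\ge2$.

Let $v=2a+1$ be the order of a shortest odd component, and let $F'$ be $F$ without this component. Then $F'\ne(k-1)\cdot P_3$, and its parameters are $N'=N-v$, $h'=h-a$, $q-1$ and $c$. Note that
\begin{equation}\label{eq:basic}
h'\ge q\ge2\qquad\text{and}\qquad h'\ge a(q-1).
\end{equation}
In particular $h\ge3$ and $h\ge2a$, and $q=h-1$ implies $a=1$.

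Repeatedly delete from $G$ a vertex of degree at most $h-1$. If a nonempty graph remains, call it $H$; it is the largest subgraph of minimum degree at least $h$. If nothing remains, then $e(G)\le f_h(n)$, so equality holds and the last $h$ deleted vertices form a clique; let $H$ be this clique. Put
\[W=V(G)\setminus V(H),\qquad m=|H|=h+D,\qquad \sigma=e(H)-f_h(m).\]
Thus $D\ge1$ in the first situation and $D=0$ in the second.

Order $V(G)$ by listing $H$ first and then $W$ in the reverse order of deletion. Each vertex of $W$ has at most $h-1$ earlier neighbors. Its \emph{deficit} is $h-1$ minus their number. By \eqref{eq:rho},
\begin{equation}\label{eq:deficit}
\text{the deficits sum to }\ \sigma-(h-1)(\rho-r)\le\sigma-c .
\end{equation}
With \eqref{eq:id} this gives $c\le\sigma\le\binom{D+1}2$. Also, every $Y\subseteq W$ is met by at least
\begin{equation}\label{eq:meet}
(h-1)(|Y|+\rho-r)-\sigma
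\end{equation}
edges, with equality only if all vertices of $W\setminus Y$ have deficit zero.

\begin{claim}\label{cl:core}
$H$ is connected and $m\le N-1$.
\end{claim}

\begin{proof}
We may assume $D\ge1$. If $H$ is $2$-connected, the claim follows from Theorem~\ref{thm:saito} and Lemma~\ref{lem:greedy}, as $N\le3h-1$.

Otherwise $H$ has two blocks that each contain at most one cut vertex. Each such block has a cycle of length at least $h+1$, as one sees from a maximal path starting at its cut vertex (or at any vertex if there is none). Let $C_1,C_2$ be longest cycles in the two blocks of largest circumference, and put $s=|C_1|+|C_2|-2h\ge2$. Since $G$ is connected, some path covers both cycles. Hence $s\le q\le h-1$, and no cycle of $H$ is longer than $2h-2$.

Let $H$ have $p$ components. Theorem~\ref{thm:bondy}, applied to each block, shows that at most
\begin{equation}\label{eq:blocks}
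(h-1)(m-p-|C_1|-|C_2|+2)
\end{equation}
edges of $H$ lie inside neither $V(C_1)$ nor $V(C_2)$. By \eqref{eq:id} and convexity,
\[0\le\sigma\le1+\binom s2-\binom{h-1}2-(h-1)(p-1).\]
Therefore $p=1$ and $s=q=h-1$. So $a=1$, and the two cycles share a vertex and span a path of order $N-1$. The set $X$ of remaining vertices of $H$ thus contains no $P_3$, and is met by at least $(h-\frac12)|X|$ edges of $H$. But \eqref{eq:blocks} equals $(h-1)|X|$. Hence $X=\emptyset$ and $m=N-1$.
\end{proof}

\begin{claim}\label{cl:sep}
Suppose that $H-S$ is disconnected, where $S\subseteq V(H)$ and $|S|\le h-D/2$. Then $|S|=h-D/2$ and $\sigma\le1$. Moreover, $H-S$ splits into two parts of order at least three with no edge between them, and $H$ has at most one further nonadjacent pair. In particular $S$ is unique.
\end{claim}

\begin{proof}
Split $H-S$ into two nonempty parts with no edge between them. Each has at least $h-|S|+1\ge D/2+1$ vertices, and hence at most $D-1$. So $D\ge4$, and the parts give at least $(h-|S|+1)(D-1)$ nonadjacent pairs. If there are $t$ further ones, then
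\[0\le\sigma\le\binom{D+1}2-(h-|S|+1)(D-1)-t=1-t-(D-1)\left(h-\frac D2-|S|\right).\]
This gives the first assertions. Finally, $S$ is the set of vertices with at most one non-neighbor in $H$.
\end{proof}

A \emph{tail} is a path in $G[W]$ whose first vertex has a neighbor in $H$. Let $z\ge1$ be the order of a longest tail. As $G$ is connected, $G[W]$ has no cycle longer than $z$, and it has no edge if $z=1$. For $y\in W$ let $d_H(y)$ be the number of its neighbors in $H$, and put $d^*(y)=\max\{d_H(y),1\}\le h-1$.

\begin{claim}\label{cl:tail}
If $Y=W$, or $Y=W\setminus T$ for a longest tail $T$, then
\[(h-1)(|Y|+\rho-r)-\sigma\le\frac{z-1}2|Y|+\sum_{y\in Y}d^*(y).\]
\end{claim}

\begin{proof}
For $z=1$ this is immediate from \eqref{eq:meet}. Otherwise contract $H$ to a vertex $x$. The resulting simple graph is connected, and no path starting at $x$ has more than $z+1$ vertices. So if we join $x$ to the last vertex of a longest tail $T$, then $x$ and $T$ form a longest cycle. By Theorem~\ref{thm:bondy}, either choice of $Y$ is met by at most $(z+1)|Y|/2$ edges of this graph. In $G$ it is met by $\sum_{y\in Y}(d^*(y)-1)$ further edges. Now use \eqref{eq:meet}.
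\end{proof}

\begin{claim}\label{cl:small}
If $D\ge1$, then $D+z\le2q$.
\end{claim}

\begin{proof}
Suppose $D+z\ge2q+1$. Put $z_0=\min\{z,N-m\}$ and $l=N-m-z_0$. If $l=0$, then $m=N-z_0$. If $l\ge1$, then $z_0=z$ and $m+2l=3h+2q-D-2z$. In both cases
\begin{equation}\label{eq:cond}
m+2l\le3h-1-z_0\le3h-2,\qquad\text{so}\qquad l+1\le h-D/2.
\end{equation}

We first find a tail $T$ of order $z_0$, attached at a vertex $x_0\in H$, such that $H-x_0$ is $(l+1)$-connected. Any tail of this order works unless a set $S$ with $|S|\le l+1$ disconnects $H$. In that event Claim~\ref{cl:sep} forces equality in \eqref{eq:cond}, so $z_0=1$, $D=2q$, $|S|=h-q$ and $\sigma\le1$. As $S$ is unique, any edge between $W$ and $H-S$ provides $T$ and $x_0$.

Suppose there is no such edge. By \eqref{eq:deficit} we have $|W|\ge r>\rho-1\ge4$, and \eqref{eq:meet} gives $e(W)\ge(q-1)|W|-1>|W|/2$. So $G[W]$ contains $P_3$ and $z\ge2$. Then $z_0=1$ means $m=N-1$, whence $|S|=1$, $q=h-1$ and $a=1$. Now $H$ consists of two cliques of order at least four sharing a vertex, less at most one edge. So it has a Hamilton path, which together with the $P_3$ contains $F$. This contradiction shows that $T$ and $x_0$ exist.

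Let $Y=W\setminus T$, so $|Y|=l+r-1\ge l$. Let $y_1,\dots,y_l$ be the $l$ vertices of $Y$ with the largest values of $d_H$, listed in increasing order of $d_H$. Suppose that $d_H(y_i)\ge i+1$ for all $i$. We choose a pair of neighbors of $y_i$ in $H$ for $i=1,\dots,l$, so that the pairs form disjoint paths and $x_0$ lies in at most one pair. After $i-1$ steps, regard uncovered vertices of $H$ as trivial paths and mark one end of every path, avoiding $x_0$ unless its path is trivial. Exactly $i-1$ vertices are unmarked, so $y_i$ has two marked neighbors, and we take these.

Apply Lemma~\ref{lem:spine} to these pairs. In the resulting path, put each $y_i$ between the two vertices of its pair, and append $T$ at $x_0$. This is a path of $G$. Together with $H$ it covers $N$ vertices, and each vertex of $H$ outside it has at least $h$ neighbors on it. Lemma~\ref{lem:greedy} gives $F\subseteq G$, a contradiction.

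Hence $l\ge1$, the tail $T$ is a longest one, and $d_H(y_i)\le i$ for some $i$. All but at most $l-i$ vertices of $Y$ have $d^*\le i$. With $\mu=l+\rho-1$, Claim~\ref{cl:tail} gives
\begin{equation}\label{eq:posa}
g(i):=(\rho-1+i)(h-1-i)\le\frac{z-1}2\mu+\binom{D+1}2 .
\end{equation}
As $g$ is concave, \eqref{eq:posa} holds for whichever of $1$ and $l$ gives the smaller value. We have $g(1)-g(l)=(l-1)(\mu-h+2)$. If this is negative, then $l\ge2$ and $\rho\le\mu<M$, so
\[g(1)-\binom{D+1}2\ge\binom M2-\binom{D+1}2-\rho=\frac{(l+z-1)(M+D)}2-\rho>\frac{z-1}2\mu,\]
a contradiction. So \eqref{eq:posa} holds for $i=l$, where it reads
\[\left(D-q+\frac{z-1}2\right)\mu\le\binom{D+1}2 .\]
The first factor is at least $D/2$ and $\mu\ge\lambda\ge2q+1$, so $D\ge2q$. Also $D=M-l-z\le M-2$. The function $(x-q)\lambda-\binom{x+1}2$ is strictly concave, nonnegative at $x=2q$ and zero at $x=M-1$. So equality holds in every estimate above. In particular $z=l=1$, $H\simeq K_{N-2}$, and the vertex of $T$ has $h-1\ge2$ neighbors in $H$. Any vertex of $Y$ also has a neighbor in $H$, so $G$ contains $P_N$, a contradiction.
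\end{proof}

From now on $D\le2q-1$, and therefore $m\le N-2$.

\begin{claim}\label{cl:order}
The ordering can be chosen so that every vertex of $W$ has an earlier neighbor.
\end{claim}

\begin{proof}
If $D=0$, all deficits are zero. For $D\ge1$ we show that the deletions can keep the graph connected. Otherwise we reach a connected graph $G_1\ne H$ in which every vertex of degree at most $h-1$ is a cut vertex. Choose such a vertex $y$ and a component $X$ of $G_1-y$ avoiding $H$, with $|X|$ minimum. By minimality all vertices of $X$ have degree at least $h$ in $G_1$. So $\delta(G[X])\ge h-1$, and $X$ contains a cycle of length at least $h$. Thus $z\ge h$.

Delete $y$ next and complete the ordering arbitrarily. As $G[X]$ has no subgraph of minimum degree $h$, we have $e(X)\le f_h(|X|)$. So the deficits in $X$ sum to at least $\binom h2$, and $D\ge h-1$ by \eqref{eq:deficit}. Then $D+z>2q$, contrary to Claim~\ref{cl:small}.
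\end{proof}

Fix such an ordering. Call a copy of $P_v$ \emph{light} if at most $a$ of its vertices lie in $H$.

\begin{claim}\label{cl:light}
$G$ contains a light path.
\end{claim}

\begin{proof}
Suppose not. If $a=1$, then $W$ is independent and no two of its vertices share a neighbor. So $e(G)\le\binom m2+m\le\binom{N-1}2$, which forces $H\simeq K_{N-2}$. With two vertices of $W$ we get $P_N$. Hence $a\ge2$ and $h\ge4$.

Suppose $D=0$. A $P_{2a+2}$ that uses no edge of $H$ contains a light path. So Theorem~\ref{thm:path} gives $(h-1)|W|\le a(|W|+h)$, and $|W|\le h^2/(h-2)\le h+4$. But $r=\rho$, so $|W|=M-1+\rho\ge h+3q$. Hence $1\le D\le2q-1$.

Write $\mu=|W|+\rho-r\ge M-D-1+\lambda$. The bipartite graph between $W$ and $H$ has no $P_v$ with both ends in $W$. Any bipartite graph with this property, whose sides $W_1$ and $H_1$ satisfy $|H_1|\ge a-1$, has at most
\[(a-1)|W_1|+a(|H_1|-a+1)\]
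edges. Indeed, this is trivial if $|W_1|\le a$ or $|H_1|=a-1$. Otherwise there is a vertex of degree at most $a-1$ in $W_1$ or of degree at most $a$ in $H_1$, since the path could else be built greedily; delete it and use induction.

Applying this bound to the vertices of $W$ with $d_H\ge1$, and using $a\ge2$, we get $\sum_{y\in W}d^*(y)\le(a-1)|W|+a(h'+D+1)$. Claims~\ref{cl:tail} and~\ref{cl:small} now yield $\Phi(D)\le0$, where
\[\Phi(x)=\left(h'-q+\frac{x+1}2\right)(M-x-1+\lambda)-a(h'+x+1)-\binom{x+1}2.\]
Assume $F\ne2\cdot P_5$. Then $h'\ge3$ and $h-q\ge3$, so $\lambda>2q+1$. By \eqref{eq:basic},
\begin{align*}
\Phi(1)&>\frac{h'}2(2a+5)-a(h'+2)-1\ge\frac a2-1\ge0,\\
\Phi(2q-1)&>h'(h'+q+1)-2aq-q(2q-1).
\end{align*}
For $q=2$ the last expression is at least $(h'-3)(h'+2)\ge0$. For $q\ge3$ we have $2aq\le3h'$ and $h'\ge2q-2$, so it is at least $4q^2-13q+8>0$. Since $\Phi$ is concave, $\Phi(D)>0$, a contradiction.

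Finally let $F=2\cdot P_5$. Here $h=4$, $\lambda=5$, $m\le7$ and $\mu\ge10-D$, and $\mu>|W|$ because $c=1$. Claims~\ref{cl:tail} and~\ref{cl:small} give
\begin{equation}\label{eq:2p5}
\sum_{y\in W}(d^*(y)-1)>\frac{D+1}2\mu-\sigma\ge(D+1)(5-D)\ge8.
\end{equation}
Consider the bipartite graph between $H$ and the vertices of $W$ with $d_H\in\{2,3\}$, and a component of it with $x\ge2$ vertices in $H$. If it has at least three vertices in $W$, then, as there is no light path, their neighborhoods have one common vertex and are otherwise disjoint. It then contributes $x-1$ to the sum. Otherwise it contributes at most $\min\{4,2x-2\}$. So each component contributes at most $x$, except that one with $x=3$ may contribute $4$. As $m\le7$, the total is at most $8$, contradicting \eqref{eq:2p5}.
\end{proof}

Consider the light paths whose earliest vertex is as late as possible. Among them, viewed as sequences, let $Q=u_1u_2\dots u_v$ be lexicographically last.

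\begin{claim}\label{cl:lex}
The earlier neighbors of a vertex $y\in W\setminus Q$ include neither $u_1$ nor two consecutive vertices of $Q$. So at most $a$ of them lie on $Q$.
\end{claim}

\begin{proof}
Otherwise put $y$ in front of $u_1$, or between the two consecutive vertices, and drop $u_v$. The new path is light, its earliest vertex is no earlier than that of $Q$, and it is lexicographically later.
\end{proof}

Let $Q$ have $t\le a$ vertices in $H$. Counting each edge at its later end, we see that $Q$ is met by at most
\begin{equation}\label{eq:cost}
\binom m2-\binom{m-t}2+(v-t)(h-1)+a(n-m-v+t)
\end{equation}
edges. Raising $t$ by one adds $D+a-t$ to this expression, and for $t=a$ it equals $f_h(n)-f_{h'}(n-v)$. So by \eqref{eq:rho} and \eqref{eq:id},
\begin{equation}\label{eq:rest}
e(G-Q)\ge f_{h'}(n-v)+(h-1)(\rho-r)\ge\binom{N'-1}2+\Lambda+a(\rho-r),
\end{equation}
where
\[\Lambda=(h'-1)\lambda-\binom{M-a-1}2=\frac{(h'-1)(a+2)}2+q-\frac{aq(q+1)}{2(h-1)}.\]
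If $h'\ge3$, then $2(h-1)>2a+h'\ge a(q+1)$, so $\Lambda>(h'-1)(a+2)/2$. If $h'=2$, then $q=2$, $a\le2$ and $\Lambda=2$.

Since $a\le h-q<h-D/2$, Claim~\ref{cl:sep} shows that $H-Q$ is connected. Let $G'$ be the component of $G-Q$ containing it, and let $Z$ be the set of all other vertices of $G-Q$.

\begin{claim}\label{cl:Z}
If $Z\ne\emptyset$, then $e(Z)<\Lambda+a(\rho-r)$ and $e(Z)<(h'-1)|Z|$.
\end{claim}

\begin{proof}
We may assume $e(Z)>0$, so $z\ge2$. The earliest vertex of $Z$ has positive deficit by Claim~\ref{cl:lex}. Hence $\sigma\ge c+1$ and $1\le D\le2q-2$. By Claim~\ref{cl:lex} and \eqref{eq:deficit}, every union $Z_1$ of components of $G[Z]$ satisfies
\begin{equation}\label{eq:Z}
(h'-1)|Z_1|-e(Z_1)\le\binom{D+1}2 .
\end{equation}
By Claim~\ref{cl:order} we can walk from any vertex of $Z$ to $H$, always moving to an earlier vertex. This walk must hit $Q$. So all of $Z$ is later than the earliest vertex of $Q$, and the choice of $Q$ implies that $G[Z]$ is $P_v$-free.

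Let $h'\ge3$ and $a=1$. The edges in $Z$ form a matching, which gives the second inequality. Applying \eqref{eq:Z} to this matching, we get
\[(2h'-3)e(Z)\le(2q-1)(q-1)\le h'(2h'-3)+1.\]
So $e(Z)\le h'\le\frac32(h'-1)<\Lambda$.

Let $h'\ge3$ and $a\ge2$. Then $h'\ge q+1$ and $e(Z)<z|Z|/2$, so $(h'-1)|Z|-e(Z)>D|Z|/2$ by Claim~\ref{cl:small}. Now \eqref{eq:Z} gives $|Z|\le D\le2q-2\le2h'-4$, which implies the second inequality. If $q=2$, then $e(Z)=1$. If $q\ge3$, then $e(Z)\le(2a-1)(q-1)$ by Theorem~\ref{thm:path}. In both cases $e(Z)\le2h'-2<\Lambda$.

Let $h'=2$, so that $F'$ is $P_3\cup P_2$ or $P_5$. As $H-Q$ contains $P_3$ and $Z$ contains an edge, $F'=P_5$ and $c=1$. Then $\sigma\ge2$, so $D=z=2$ and the deficits sum to at most $2$. Since $z=2$, the components of $G[W]$ are stars, which gives the second inequality. In a star with at least two leaves, each leaf has degree one in $G$ and hence positive deficit. If an edge of $G[Z]$ is itself a component of $G[W]$, its earlier end has positive deficit by Claim~\ref{cl:lex}. So $e(Z)\le2=\Lambda$, while $\rho>r$.
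\end{proof}

By \eqref{eq:rest} and Claim~\ref{cl:Z}, we have $e(G')>\binom{N'-1}2$, so $|G'|\ge N'$. They also give $e(G')\ge f_{h'}(|G'|)+c$, with strict inequality if $Z\ne\emptyset$. As $G'$ is connected and $F'$-free, induction gives $G'\simeq G_{F'}(|G'|)$. Therefore $Z=\emptyset$, $e(G)=f_h(n)+c$, and \eqref{eq:cost} is attained with $t=a$. In particular, every vertex of $R=W\setminus Q$ has exactly $a$ earlier neighbors on $Q$.

Let $U'$ be the set of $h'-1$ vertices of $G'$ that are adjacent to all other vertices of $G'$. If $D\ge1$, then $\delta(H-Q)\ge h'$, so $c=1$ and $H-Q$ consists of $U'$ and the edge of $G'-U'$. If $D=0$, then $c=0$ and the clique $H-Q$ consists of $U'$ and one more vertex. In both cases $m=h+c$, the set $R$ is independent, and each of its vertices is adjacent to all of $U'$. When $c=1$, we denote the edge of $G'-U'$ by $I$. By \eqref{eq:lambda}, $r\ge\lambda-\frac1{h-1}>a+2$, so
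\[|R|=M+r-a-c-2\ge M.\]

\begin{claim}\label{cl:same}
All vertices of $R$ have the same earlier neighbors on $Q$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:lex}, each vertex of $R$ has exactly one earlier neighbor in each pair $\{u_{2j},u_{2j+1}\}$. If this neighbor has odd index for some $j$, the same holds for all larger $j$. Suppose that it is $u_{2j+1}$ for $y$ and $u_{2j}$ for $y'$. If $j<a$, then $y'$ is adjacent to $u_{2j+2}$ or to $u_v$. So in every case $y'$ and $Q-u_{2j+1}$ span a path $Q'$ of order $v$. Let $J$ be the edge $yu_{2j+1}$, together with $I$ if $c=1$. Lemma~\ref{lem:hubs}, applied to $F'$, $U'$ and $J$, finds $F'$ in $G-Q'$, a contradiction.
\end{proof}

Let $U$ consist of $U'$ and these $a$ neighbors. Then $|U|=h-1$ and every vertex of $R$ is adjacent to all of $U$. Each component of $G-U$ sends an edge to $U$. If $c=0$, Lemma~\ref{lem:hubs}(i) shows that $G-U$ has no edges. If $c=1$, it shows that $I$ is a component of $G-U$. The ends of $I$ lie in $H$ and have degree at least $h$, so they are adjacent to all of $U$. By Lemma~\ref{lem:hubs}(ii), $G-U$ has no other edge. In both cases $G\subseteq G_F(n)$, and the number of edges gives $G\simeq G_F(n)$.
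\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spine}]
We use induction on $l$. If a vertex lies in two pairs of $L$, delete it and replace these pairs by the pair of their other ends. If $x_0$ lies in a pair, delete $x_0$ and this pair, and let the other end play the role of $x_0$. Either operation preserves the hypotheses with $m$, $h$ and $l$ reduced by one, and the path for the smaller graph extends to the required one. So we may assume that $L$ is a matching avoiding $x_0$. We may also assume that $L\subseteq E(H)$.

Call a path \emph{closed} if it contains every edge of $L$ that meets it. Let $P=p_1\dots p_s$ be a longest closed path with $p_s=x_0$. It suffices to show that $H-P$ has no edges. Suppose that it has a component $C$ with $|C|\ge2$.

The vertex $w=p_1$ has no neighbor outside $P$, since we could add this neighbor together with its partner in $L$, if any. So $w\neq x_0$, and by connectivity $C$ has at least $l+1$ neighbors on $P-x_0$. Hence there is an $i<s$ such that $p_ip_{i+1}\notin L$ and $p_i$ has a neighbor $u'\in C$. Put $w'=p_{i+1}$.

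There is a closed path $J$ in $C$ from $u'$ to some $u\ne u'$. If $u'$ lies in an edge of $L$, take this edge. Otherwise go from $u'$ to a neighbor in $C$, and continue to the partner of that neighbor if it has one.

Write $P[j,j']$ for the subpath traversed from $p_j$ to $p_{j'}$, write $J^{-1}$ for the reverse of $J$, and let $\sim$ denote adjacency. In the first three rows below both named vertices of $P$ lie in $P[1,i]$, and in the last three both lie in $P[i+1,s]$.
\[\begin{array}{ll@{\qquad}l}
u\sim p_j,&w'\sim p_{j+1}:&P[1,j]\,J^{-1}\,P[i,j+1]\,P[i+1,s]\\
w'\sim p_j,&w\sim p_{j+1}:&J^{-1}\,P[i,j+1]\,P[1,j]\,P[i+1,s]\\
u\sim p_j,&w\sim p_{j+2}:&J\,P[j,1]\,P[j+2,s]\\[4pt]
u\sim p_j,&w\sim p_{j+1}:&J\,P[j,1]\,P[j+1,s]\\
w\sim p_j,&w'\sim p_{j+1}:&J^{-1}\,P[i,1]\,P[j,i+1]\,P[j+1,s]\\
u\sim p_j,&w'\sim p_{j+2}:&P[1,i]\,J\,P[j,i+1]\,P[j+2,s]
\end{array}\]
Each listed path is longer than $P$ and ends at $x_0$. So the two adjacencies in a row can hold together only if $P$ has an edge of $L$ between the two named vertices.

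For $0\le j\le i$ consider the statements $u\sim p_j$, $w'\sim p_{j+1}$, $w\sim p_{j+2}$, omitting those whose index is not between $1$ and $i$. For $i\le j\le s$ consider $u\sim p_j$, $w\sim p_{j+1}$, $w'\sim p_{j+2}$, omitting those whose index is not between $i+1$ and $s$. These $s+2$ groups account for all neighbors of $u$, $w$ and $w'$ on $P$. In each group the number of true statements is at most one more than the number of edges of $L$ between the named vertices of $P$. Each edge occurs in at most two groups. So if $P$ contains $l_1$ edges of $L$, the three vertices have at most $s+2+2l_1$ neighbors on $P$ in total, counted with multiplicity.

Outside $P$, the vertex $w$ has no neighbors. The vertex $u$ is not adjacent to $w'$, as $J$ could then be inserted after $p_i$. A vertex $x\notin P$ not covered by $L$ is not adjacent to both $u$ and $w'$: we could insert $x$ alone if $x=u'$, and $J$ followed by $x$ otherwise. So the three vertices have at most $m-s-1+2(l-l_1)$ neighbors outside $P$ in total. Altogether $3h\le m+2l+1$, contradicting the hypothesis.
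\end{proof}

\section{Linear forests in arbitrary graphs}\label{sec:all}

We pass from connected graphs to all graphs by merging components, following the plan of Yuan and Zhang~\cite{YZ}. A subforest of $F$ may consist of copies of $P_3$ only, so we need the result for that case.

\begin{theorem}[\cite{YZ3}]\label{thm:p3}
For $n\ge3k$, every extremal graph for $k\cdot P_3$ is $K_{3k-1}\cup M_{n-3k+1}$ or $K_{k-1}+M_{n-k+1}$, where $M_t$ has $t$ vertices and $\lfloor t/2\rfloor$ disjoint edges.
\end{theorem}

Put $A_j=\binom{N_j-1}2+\ex(n-N_j+1,P_{v_j})$. The union of $K_{N_j-1}$ and a $P_{v_j}$-free graph is $F$-free, because the $j$ longest paths of $F$ would all have to lie in the clique. So $\ex(n,F)$ is at least each $A_j$ and at least $f_h(n)+c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be extremal. It suffices to show that $G$ has one of the stated forms. Let $j$ be least such that $G$ does not contain $P_{v_1}\cup\dots\cup P_{v_j}$. If $j=1$, then $e(G)\ge A_1=\ex(n,P_{v_1})$, so $G$ is extremal for $P_{v_1}$. Since $e(G)>f_{\lfloor v_1/2\rfloor}(n)$, Theorem~\ref{thm:path} shows that $K_{v_1-1}$ is a component of $G$, and we are done.

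Let $j\ge2$. Put $v=v_j$, $a=\lfloor v/2\rfloor$ and $h_j=\sum_{i\le j}\lfloor v_i/2\rfloor$, and abbreviate $\ex(x,P_v)$ to $E(x)$. The function $E$ is superadditive. Theorem~\ref{thm:path} gives $E(x)<(h_j-1)x$ for $x\ge1$, and $E(x)-E(x-1)\le v-2$. Hence, for any $n_0$,
\begin{equation}\label{eq:mono}
\binom x2+E(n_0-x)\ \text{ is strictly increasing for }v-1\le x\le n_0.
\end{equation}

Fix a copy of $P_{v_1}\cup\dots\cup P_{v_{j-1}}$ in $G$. Let $C_1,\dots,C_p$ be the components that it meets, and let $C_0$ be the rest of $G$. Then $C_0$ is $P_v$-free. For $i\ge1$, let $F_i$ be the part of the copy in $C_i$, let $\nu_i=|F_i|$, and let $\eta_i$ be the sum of $\lfloor|P|/2\rfloor$ over the components $P$ of $F_i$. Then $\nu_i\ge v$, $\eta_i\ge a$ and $2\eta_i\le\nu_i\le3\eta_i$, and $C_i$ is $(F_i\cup P_v)$-free.

Put $m_i=\min\{|C_i|,\nu_i+v-1\}$. We say that $C_i$ has \emph{type A} if $C_i\simeq K_{m_i}$ or $e(C_i)<\binom{m_i}2+E(|C_i|-m_i)$, and \emph{type B} otherwise. By Theorems~\ref{thm:conn} and~\ref{thm:p3}, a component of type B satisfies
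\[|C_i|\ge\nu_i+v\quad\text{and}\quad e(C_i)\le f^+_{\eta_i+a}(|C_i|),\qquad\text{where } f^+_g(x)=f_g(x)+\frac{x-g+1}2.\]
Let $\nu_A,\eta_A$ and $\nu_B,\eta_B$ be the sums of $\nu_i,\eta_i$ over the two types. Let $G_B$ be the union of the components of type B, and let $G_A=G-G_B$.

Suppose that type A occurs, and put $y=\min\{|G_A|,\nu_A+v-1\}\ge\nu_A$. For $s,t\ge v$ we have
\[\binom s2+\binom t2<\binom{s+t-v+1}2+E(v-1).\]
Using this repeatedly, and then \eqref{eq:mono}, we get
\begin{equation}\label{eq:A}
e(G_A)\le\binom y2+E(|G_A|-y),
\end{equation}
with equality only if $G_A$ is the union of $K_y$ and an extremal graph for $P_v$.

For $g\ge2a$ and $t\ge\eta\ge1$ we have
\begin{align}
f_{g+\eta}(s+t)&=f_g(s)+f_{\eta+1}(t)+\eta s+(g-1)(t-\eta)\notag\\
&>f^+_g(s)+f_{\eta+1}(t)+\left(\eta-\tfrac12\right)s+a(t-\eta).\label{eq:merge}
\end{align}
Also $f^+_{\eta+a}(t)\le f_{\eta+1}(t)+a(t-\eta)$. So if type B occurs and $x=|G_B|$, repeated use of \eqref{eq:merge} gives
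\begin{equation}\label{eq:B}
e(G_B)\le f^+_{\eta_B+a}(x),\quad\text{and}\quad e(G_B)<f_{\eta_B+a}(x)\ \text{ if $G_B$ is disconnected.}
\end{equation}

\medskip\noindent\textbf{Case (1):} only type A occurs.

Here $y=N_j-1$. Since $e(G)\ge A_j$, equality holds in \eqref{eq:A}, and $G$ has the required form.

\medskip\noindent\textbf{Case (2):} both types occur.

If $x<y$, then $e(G_B)<(\eta_B+a)x<\nu_By$. By \eqref{eq:A} and \eqref{eq:mono},
\[e(G)<\binom{y+\nu_B}2+E(n-y-\nu_B)\le A_j,\]
a contradiction. So $x\ge y$. Since $y-\eta_A\le2\eta_A+2a$, identity \eqref{eq:id} gives
\[\binom y2=f_{\eta_A+1}(y)+\binom{y-\eta_A}2\le f_{\eta_A+1}(y)+\left(\eta_A-\tfrac12\right)x+a(y-\eta_A).\]
By \eqref{eq:A}, \eqref{eq:merge} and \eqref{eq:B}, we get $e(G)<f_{h_j}(x+y)+E(n-x-y)\le f_{h_j}(n)\le f_h(n)$, again a contradiction.

\medskip\noindent\textbf{Case (3):} only type B occurs.

If $p\ge2$, then \eqref{eq:B} gives $e(G)<f_{h_j}(x)+E(n-x)\le f_h(n)$. So $p=1$. If $j<k$, then $f^+_{h_j}(x)<f_{h_j+1}(x)$ gives $e(G)<f_{h_j+1}(n)\le f_h(n)$. So $j=k$. Now $C_1$ is a connected $F$-free graph with at least $\binom{N-1}2$ edges. By Theorem~\ref{thm:conn},
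\[e(G)\le f_h(x)+c+E(n-x)\le f_h(n)+c,\]
and equality forces $x=n$ and $G\simeq G_F(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $r=n-N+1$ and $M=N-h$. By \eqref{eq:mono}, Theorem~\ref{thm:path} and \eqref{eq:id},
\[A_j\le\binom{N-1}2+\frac{v_1-2}2r\qquad\text{and}\qquad f_h(n)=\binom{N-1}2-\binom M2+(h-1)r.\]
So $f_h(n)$ exceeds every $A_j$ once $(2h-v_1)r>M(M-1)$. As $2h-v_1\ge1$, the first statement follows from Theorem~\ref{thm:main}.

Let $F=k\cdot P_\ell$. If $\ell$ is even, then $2h-\ell\ge M$. If $\ell=2a+1\ge5$, then $M\le\frac35N$, and $2h-\ell\ge\frac35(M-1)$ because $7ka\ge10a+3k+2$ for $k,a\ge2$. In both cases $M(M-1)/(2h-\ell)\le N$, so $n\ge2N=2k\ell$ suffices.
\end{proof}

\end{document}
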